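\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\orb}{\mathrm{orb}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Disjoint curves spanning the homology]{Rational surfaces whose homology is spanned by disjoint curves of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their work on Sasakian $5$-manifolds, Mu\~noz, Rojo and Tralle conjectured that the second rational homology of a K\"ahler surface with $b_1=0$ and $b_2\geq 2$ is never spanned by disjoint complex curves of positive genus. We give smooth counterexamples for every $b_2\geq 3$, and rational ones for every $b_2\geq 13$. As an application we construct semi-regular Sasakian Smale-Barden manifolds whose torsion attains Koll\'ar's bound. We also show that the conjecture does hold when the genera are small compared with $b_2$, in a range which is optimal up to a constant factor.
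\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A Riemannian manifold is \emph{Sasakian} if its metric cone is K\"ahler. The weaker notion of a \emph{K-contact} manifold is related to it as symplectic manifolds are to K\"ahler ones. A central problem of the book of Boyer and Galicki \cite{BG} is to decide which \emph{Smale-Barden manifolds}, that is, closed simply connected $5$-manifolds, carry these structures.

A closed Sasakian $5$-manifold $M$ can be written as a Seifert circle bundle over a K\"ahler orbifold. The structure is \emph{semi-regular} if the base is a smooth surface $S$, with isotropy of order $m_i$ along some curves $D_i$ of genus $g_i$. Koll\'ar \cite{K1,K2} proved that if $H_1(M,\ZZ)=0$, then $H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus(\ZZ/m_i)^{2g_i}$ with $k=b_2(S)-1$, and that a prime $p$ divides at most $k+1$ of the $m_i$. This bound is attained when
\begin{equation}\label{eqn:H2}
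H_1(M,\ZZ)=0,\qquad H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{i=1}^{k+1}(\ZZ/p^i)^{2g_i},\quad g_i\geq 1 .
\end{equation}
By \cite[Corollary 18]{MRT}, the base of a semi-regular Sasakian manifold satisfying (\ref{eqn:H2}) has $b_1=0$ and contains a configuration of the following kind.

\begin{definition}
A \emph{spanning system} on a compact K\"ahler surface $S$ is a collection of $b=b_2(S)$ disjoint smooth connected complex curves, all of positive genus, whose classes span $H_2(S,\QQ)$.
\end{definition}

Mu\~noz, Rojo and Tralle \cite{MRT} constructed the symplectic analogue of a spanning system, and used it to obtain a $5$-manifold with $H_1=0$ which is K-contact but not semi-regular Sasakian. They made the following conjecture, stated here as it appears for smooth surfaces in \cite{CMST}.

\smallskip
{\it A K\"ahler surface with $b_1=0$ and $b_2\geq 2$ has no spanning system.}
\smallskip

Two partial results support it. If the largest genus $g$ is at most $3$ and at least two of the curves are not elliptic, then $b\leq 2g+3$ \cite[Theorem 32]{MRT}. If one curve has genus $g$ and the others are elliptic, then $b\leq 2g^2-4g+3$ \cite{CMRV}. The conjecture was also made for orbifolds, and that version was disproved by Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST}, using surfaces with a cyclic quotient singularity. The smooth case remained open. Mu\~noz restated it in \cite{Mu}, where he found the first K-contact Smale-Barden manifold with no Sasakian structure by working with many systems of curves at once (see also \cite{MR}).

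We show that the conjecture is false, even for simply connected surfaces.

\begin{theorem}\label{thm:main}
For every $b\geq 3$ there is a smooth projective surface with $b_1=0$ and $b_2=b$ which has a spanning system. For every $b\geq 13$ the surface can be chosen to be rational.
\end{theorem}

Nor can the conjecture be repaired by asking that the genera be large, or by asking only for finitely many systems on a given surface.

\begin{theorem}\label{thm:many}
For every $b\geq 106$ there is a smooth rational surface $S$ with $b_2(S)=b$ such that, for every integer $g$, $S$ has a spanning system all of whose curves have genus at least $g$.
\end{theorem}

The conjecture predicts that no manifold as in (\ref{eqn:H2}) with $k\geq 1$ is semi-regular Sasakian. We obtain the opposite.

\begin{theorem}\label{thm:sasaki}
Let $p$ be an odd prime and $k\geq 12$. There is a closed semi-regular Sasakian $5$-manifold $M$ with homology of the form \eqref{eqn:H2}. If $k\geq 45$, then $M$ can be chosen to be a Smale-Barden manifold. If $k\geq 105$, then in addition all the $g_i$ can be made arbitrarily large.
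\end{theorem}

What survives of the conjecture is a linear bound. It needs none of the hypotheses on the genera made in \cite{MRT,CMRV}.

\begin{theorem}\label{thm:bound}
Let $S$ be a K\"ahler surface with $b_1=0$ and $b_2=b\geq 2$, and let $g$ be the largest genus in a spanning system on $S$. Then $b\leq 4g+5$, and if $S$ is rational then $b\geq 11$. For every $b\geq 8$ there is an example with $g=3b-14$.
\end{theorem}

Our main examples are resolutions of double planes whose covering involution acts trivially on rational cohomology. For such a surface, the exceptional curves and the preimage of a line span the homology. The difficulty is to get rid of the rational exceptional curves. Blowing up a general point of the ramification curve keeps the action on cohomology trivial, and it makes a new Cremona transformation available. This transformation trades an arbitrary exceptional curve for curves lying over general lines, which have positive genus. The transformations themselves are classical, and so are the surfaces of general type from which we start when $b\leq 12$ \cite{Be,Pa}.

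\section{Double covers and plane models}\label{sec:2}

All surfaces are complex, and $\chi(X)$ is the topological Euler characteristic. We use the same letter for a divisor class and for its pull-back under a blow-up, and the same letter for a curve and its proper transform. Our reference for double covers is \cite[V.22]{BPV}.

\begin{definition}
An \emph{admissible pair} $(Y,B)$ consists of a smooth projective rational surface $Y$ and a non-empty smooth curve $B\subset Y$, possibly disconnected, whose class is divisible by $2$, such that the double cover $W\to Y$ branched along $B$ has $b_1(W)=0$ and $b_2(W)=b_2(Y)$.
\end{definition}

As $\chi(W)=2\chi(Y)-\chi(B)$, the last equality amounts to $\chi(B)=\chi(Y)$ once $b_1(W)=0$.

Let $q\in B$. Blow up $q$, and then blow up the point where the exceptional curve meets the proper transform of $B$. Call the result $Y^+$, and let $e,e'$ be the total exceptional classes of the two blow-ups. Over $q$ there lie a $(-2)$-curve $N$ of class $e-e'$ and a $(-1)$-curve $Q$ of class $e'$. Let $B^+$ be the disjoint union of $N$ and the proper transform of $B$. Its class is $B-2e'$. We call $(Y^+,B^+)$ the \emph{double blow-up} of $(Y,B)$ at $q$.

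\begin{lemma}\label{lem:double}
The pair $(Y^+,B^+)$ is admissible. The preimage of $N$ in its double cover $W^+$ is a $(-1)$-curve, whose contraction gives the blow-up of $W$ at the point over $q$.
\end{lemma}

\begin{proof}
The pull-back of $B$ is $B^++2Q$, so $W^+$ is the normalization of $Y^+$ in the function field of $W$. Hence there is a birational morphism $W^+\to W$. Its exceptional curves are the preimage of $N$, which is a $(-1)$-curve, and the preimage of $Q$. The latter is a rational $(-2)$-curve, since $Q$ meets $B^+$ transversely at two points. So $W^+\to W$ is a composition of two blow-ups as described, and both $b_2(W)$ and $b_2(Y)$ increase by $2$.
\end{proof}

A \emph{plane model} of $Y$ is a birational morphism $\rho:Y\to\PP^2$. We write $H$ for the pull-back of the class of a line. The positive-dimensional fibres of $\rho$ are its \emph{exceptional fibres}, and their images are its \emph{base points}. An exceptional fibre is \emph{good of genus} $g\geq 1$ if it is of one of the following types.
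\begin{enumerate}
\item[(I)] A $(-1)$-curve $C\not\subset B$ which meets $B$ transversely at $2g+2$ points.
\item[(II)] A union $C\cup N$, where $C$ is as in (I), and $N\subset B$ is a $(-2)$-curve with $N\cdot C=1$.
\end{enumerate}

\begin{lemma}\label{lem:system}
Let $(Y,B)$ be admissible, and let $\rho$ be a plane model with $B\cdot H\geq 4$ whose exceptional fibres are all good. Let $S$ be obtained from $W$ by contracting the preimages of the curves $N$ in the fibres of type {\rm (II)}. Then $S$ has a spanning system. It consists of one curve for each exceptional fibre, with the genus of that fibre, and one curve of genus $\frac12B\cdot H-1$. The self-intersections are $-2$ for type {\rm (I)}, $-1$ for type {\rm (II)}, and $2$ for the last curve.
\end{lemma}

\begin{proof}
The preimage in $W$ of a curve $C$ as above is smooth and connected, of genus $g$ and self-intersection $-2$. In type (II) it meets the $(-1)$-curve over $N$ transversely at one point, so its image in $S$ is smooth of self-intersection $-1$. The last curve is the preimage of a general line. These curves are disjoint and have non-zero squares, so they are independent in homology. If there are $n_1$ fibres of type (I) and $n_2$ of type (II), then $b_2(W)=b_2(Y)=1+n_1+2n_2$. Hence $b_2(S)=1+n_1+n_2$, which is the number of curves.
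\end{proof}

The next result is our main tool. Let $\rho$ be a plane model, and choose base points $p_1,\ldots,p_s$, where either $s=1$, or $s=4$ and no three of the points are collinear. Then $\rho$ factors through the blow-up $Z$ of the plane at these points. Let $P_1,\ldots,P_s$ be the exceptional classes of $Z\to\PP^2$, and put
$$
F=H-P_1\quad\text{if } s=1,\qquad F=2H-\textstyle\sum P_i\quad\text{if } s=4 .
$$
In both cases $|F|$ is a base point free pencil of rational curves, and $F\cdot P_i=1$. Moreover $|F+P_i|$ defines a birational morphism $Z\to\PP^2$. Indeed, it is the net of lines if $s=1$, and the net of conics through the other three points if $s=4$.

\begin{proposition}\label{prop:move}
Let $R$ be a component of $B$ which is not contracted by $\rho$. Suppose that $R\cdot F\geq 2$, $B\cdot F\geq 4$ and $B\cdot(F+P_i)\geq 6$ for all $i$. For all but finitely many $q\in R$, the double blow-up $Y^+$ at $q$ has a plane model with line class
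$$
H^+=H+(H\cdot F)(F-e-e'),
$$
whose exceptional fibres are:
\begin{enumerate}
\item[(a)] the exceptional fibres of $Y\to Z$;
\item[(b)] good fibres $T_1,\ldots,T_s$ of type {\rm (I)}, where $T_i$ has class $P_i+F-e-e'$ and genus $\frac12B\cdot(F+P_i)-2$;
\item[(c)] a good fibre $\Phi\cup N$ of type {\rm (II)} and genus $\frac12B\cdot F-1$, where $\Phi$ has class $F-e$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the plane model defined by $|F+P_i|$, the image of $R$ is an irreducible curve of degree $R\cdot(F+P_i)\geq 2$. Its tangent line at a general point $q$ has contact of order exactly $2$ at $q$, is transverse to the image of $B$ elsewhere, and misses the base points. The proper transform $T_i\subset Y^+$ of this line is therefore a $(-1)$-curve of class $P_i+F-e-e'$. It misses $N$ and the fibres in (a), and it meets $B^+$ transversely at $B\cdot(F+P_i)-2$ points.

Since $R\cdot F>0$, the member of $|F|$ through a general $q\in R$ is a general member. So it is smooth, is transverse to $B$, and misses the fibres in (a). Its proper transform $\Phi$ is a $(-1)$-curve of class $F-e$. It meets $B^+$ transversely at $B\cdot F$ points, exactly one of which lies on $N$.

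We have $T_i\cdot T_j=0$ for $i\neq j$, and $T_i\cdot\Phi=0$. Hence these irreducible curves are disjoint. Contracting (a), then the $T_i$ and $\Phi$, and finally $N$, we reach a smooth rational surface with $b_2=1$, which is $\PP^2$. The class $H^+$ has square $1$, is orthogonal to all the contracted curves, and is positive on $F$. So it is the class of a line.
\end{proof}

We refer to this operation as a \emph{move} at $p_1,\ldots,p_s$ along $R$. Nothing is assumed about the fibres of $\rho$ over the $p_i$. For the new pair we have
\begin{equation}\label{eqn:degrees}
\begin{aligned}
B^+\cdot H^+&=B\cdot H+(H\cdot F)(B\cdot F-2),\\
R^+\cdot H^+&=R\cdot H+(H\cdot F)(R\cdot F-2),
\end{aligned}
\end{equation}
where $R^+=R-e-e'$ is the proper transform of $R$.

\begin{remark}\label{rem:repeat}
If $s=1$, then $H^+-T_1=F$, $R^+\cdot F=R\cdot F$ and $B^+\cdot F=B\cdot F$. So the move can be \emph{repeated} any number of times, each time at the image of the latest curve $T_1$, and always with the same pencil $|F|$. Each repetition adds one exceptional fibre. If all the fibres are good, it raises by one the second Betti number of the surface $S$ in Lemma \ref{lem:system}.
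\end{remark}

\section{A rational surface with a spanning system}\label{sec:3}

In this section we prove the part of Theorem \ref{thm:main} concerning rational surfaces.

\subsection{A configuration of lines}\label{subsec:lines}
Let $\nu\geq 3$ be odd. Take distinct lines $L_1,\ldots,L_\nu\subset\PP^2$ through a point $o$, and a line $R$ not through $o$. Blow up $o$, with total exceptional class $E$. Then blow up the points where the exceptional curve meets the $L_j$, obtaining curves $A_j$. Finally blow up the points $R\cap L_j$, obtaining curves $A_j'$. On the resulting surface $Y_0$ we have disjoint smooth rational curves
$$
\Gamma=E-\textstyle\sum A_j,\qquad R=H-\sum A_j',\qquad L_j=H-E-A_j-A_j' .
$$
Their union $B_0$ has class
$$
B_0=(\nu+1)H-(\nu-1)E-2\textstyle\sum A_j-2\sum A_j' .
$$
We have $\chi(B_0)=2\nu+4=\chi(Y_0)$. The double cover is birational to $z^2=f(x,y)$, with $f$ homogeneous of degree $\nu$. Setting $y=tx$ and $z=x^{(\nu-1)/2}w$ gives $w^2=xf(1,t)$, so the double cover is rational. Thus $(Y_0,B_0)$ is admissible, and $b_2(Y_0)=2\nu+2$.

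In the rest of this section $\nu=3$.

\subsection{First step: three conics}
Choose general points $q_j\in L_j$, $j=1,2,3$. Let $(Y_1,B_1)$ be obtained by double blow-ups at these points, with classes $e_j,e_j'$ and curves $N_j$.

Let $\{j,k,l\}=\{1,2,3\}$. The conics tangent to $L_k$ at $q_k$ and to $L_l$ at $q_l$ form a pencil, whose only singular members are $L_k+L_l$ and a double line. The member through $q_j$ is a general one. So it is smooth, is transverse to $L_j$ and $R$, and misses $o$ and the points $R\cap L_i$. Its proper transform $C_j\subset Y_1$ has class
$$
C_j=2H-e_j-(e_k+e_k')-(e_l+e_l').
$$
The $C_j$ are disjoint $(-1)$-curves. The curve $C_j$ meets $B_1$ transversely at four points: one on $L_j$, two on $R$ and one on $N_j$.

Contract the three unions $C_j\cup N_j$, together with $\Gamma\cup A_1\cup A_2\cup A_3$ and the three $A_j'$. These are $13$ curves and $b_2(Y_1)=14$, so we get a plane model $\rho_1$. The fibres $C_j\cup N_j$ are good of genus $1$. The line class is $H_1=5H-2\sum(e_j+e_j')$, and
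$$
L_j\cdot H_1=1,\qquad R\cdot H_1=5,\qquad B_1\cdot H_1=8 .
$$

\begin{lemma}\label{lem:position}
No three of the points $o_1=\rho_1(\Gamma)$ and $a_j=\rho_1(A_j')$, $j=1,2,3$, are collinear.
\end{lemma}

\begin{proof}
The curves $\rho_1(L_j)$ are distinct lines through $o_1$, and $\rho_1(L_j)$ contains $a_j$ and $\rho_1(C_j)$. So it only remains to rule out a line through $a_1,a_2,a_3$. Such a line meets $\rho_1(L_j)$ only at $a_j$, and does so transversely. Its proper transform has class $H_1-\sum A_j'$ and is disjoint from the $L_j$. Its image in the original plane is a quintic which misses $o$, and which cuts on the line $L_j$ the divisor $4q_j+(R\cap L_j)$.

Take affine coordinates in which $L_j=\{x=c_j\}$ and $R=\{y=0\}$, and write $q_j=(c_j,y_j)$. The quintic has an equation $y^5+\ell(x)y^4+\cdots$ with $\deg\ell\leq 1$, which restricts to $y(y-y_j)^4$ on $L_j$. Hence $\ell(c_j)=-4y_j$ for $j=1,2,3$, and the $q_j$ are collinear. This contradicts their generality.
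\end{proof}

\subsection{Second step: a move at four points}\label{subsec:second}
We make a move along $R$ at $o_1,a_1,a_2,a_3$. Here $F=2H_1-E-\sum A_j'$, and
$$
R\cdot F=7,\qquad B_1\cdot F=8,\qquad B_1\cdot E=B_1\cdot A_j'=2,\qquad \Gamma\cdot F=1 .
$$
Proposition \ref{prop:move} gives an admissible pair $(Y_2,B_2)$ with $b_2(Y_2)=16$, and a plane model $\rho_2$ with line class $H_2$. It has five new good fibres, all of genus $3$. Four are of type (I), namely $T_0$, which replaces $E$, and $T_1,T_2,T_3$, which replace the $A_j'$. The fifth is of type (II). The only exceptional fibres which are not good are now $A_1,A_2,A_3$. We compute
$$
R\cdot H_2=15,\quad B_2\cdot H_2=20,\quad R\cdot T_1=6,\quad \Gamma\cdot H_2=2,\quad \Gamma\cdot T_1=\Gamma\cdot A_j=1 .
$$

\subsection{Third step: removing the last rational curves}
By the last equalities, the images of $A_1,A_2,A_3,T_1$ are four distinct points on the irreducible conic $\rho_2(\Gamma)$. So no three of them are collinear, and we can make a move along $R$ at these points. Now $F=2H_2-\sum A_j-T_1$, and
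$$
R\cdot F=24,\qquad B_2\cdot F=26,\qquad B_2\cdot A_j=2,\qquad B_2\cdot T_1=8 .
$$
We obtain a pair $(Y_3,B_3)$ and a plane model with line class $H_3$. The $A_j$ are replaced by good fibres of genus $12$, the curve $T_1$ is replaced by a good fibre $T$ of genus $15$, and there is a new fibre of type (II) and genus $12$. All twelve exceptional fibres are good, and $B_3\cdot H_3=68$ by (\ref{eqn:degrees}).

Lemma \ref{lem:system} produces a rational surface with $b_2=13$ and a spanning system with the following invariants.
$$
\begin{array}{l|c|ccc|ccc}
\text{genus}&33&15&12&3&12&3&1\\
\text{self-intersection}&2&-2&-2&-2&-1&-1&-1\\
\text{number of curves}&1&1&3&3&1&1&3
\end{array}
$$
This surface is the resolution of a double plane branched along a curve of degree $68$. As a check, computing $K^2$ in this orthogonal basis by adjunction gives $1922-1368-557=-3$, in agreement with $K^2=10-b_2$.

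Finally, $R\cdot(H_3-T)=59-28=31$ and $B_3\cdot(H_3-T)=68-32=36$. So we can make a move with $s=1$ at the image of $T$, and repeat it. By Remark \ref{rem:repeat}, we get rational surfaces with a spanning system for every $b\geq 13$.

\section{Surfaces with small second Betti number}\label{sec:4}

Here we complete the proof of Theorem \ref{thm:main}.

\subsection{The cases $3\leq b\leq 6$}
We use one of Beauville's surfaces with $p_g=0$ and $b_1=0$ \cite[Chapter X]{Be}. Let $u,v$ be a basis of $G=(\ZZ/3)^2$. Let $C$ and $C'$ be $G$-covers of $\PP^1$ branched at four points, with local monodromies $\pm u,\pm v$ and $\pm(u+v),\pm(u-v)$ respectively. Both curves have genus $4$, and the diagonal action on $C\times C'$ is free. The quotient $S_0$ has $b_1=0$ and $\chi(S_0)=4$, so $b_2=2$. It contains no rational curves.

The two projections give fibrations $x,y:S_0\to\PP^1$, with four triple fibres each, and the fibres of $x$ and $y$ have intersection number $9$. Fix $1\leq r\leq 4$. Let $3\Phi_1,\ldots,3\Phi_r$ be triple fibres of $x$, over finite points $x_1,\ldots,x_r$, and let $3\Psi$ be a triple fibre of $y$, over $\infty$. Then $\Phi_i\cdot\Psi=1$. Let $S$ be the blow-up of $S_0$ at the $r$ points $\Phi_i\cap\Psi$. The proper transforms of $\Phi_1,\ldots,\Phi_r,\Psi$ are disjoint smooth curves of negative self-intersection.

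Consider on $S_0$ the linear system of curves $y=c_0+\sum c_i/(x-x_i)$. Its base points are the points $\Phi_i\cap\Psi$. At each of them the base ideal is $(z^3,w^3)$, in local coordinates with $x-x_i=z^3$ and $1/y=w^3$. So the system becomes base point free on $S$. There it has self-intersection $18r-9r>0$, and it has degree zero on the $\Phi_i$ and on $\Psi$. A general member is smooth, connected and disjoint from these curves. Together with them it forms a spanning system on $S$, and $b_2(S)=r+2$.

\subsection{The cases $b\geq 7$}\label{subsec:duval}
We start from a double plane of Du Val type (compare \cite{Pa}), which we construct directly. Take general binary quadratic forms $a_1,a_2,a_3$, and let
$$
V=\{a_1x_1^2+a_2x_2^2+a_3x_3^2=0\}\subset\PP^1\times\PP^2 .
$$
This is a del Pezzo surface of degree $2$, and a conic bundle over $\PP^1$ with six singular fibres. Let $F$ be the class of a fibre and $h=-K_V$ the pull-back of $\cO_{\PP^2}(1)$, so that $F\cdot h=h^2=2$. The conic bundle has a section $\Sigma$ of negative self-intersection, which must be a $(-1)$-curve.

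Let $Y$ be the blow-up of $V$ at the nodes of the singular fibres. These fibres become $N_j+2E_j+N_j'$, $1\leq j\leq 6$, where the $E_j$ are the exceptional curves and $N_j,N_j'$ are $(-2)$-curves. We label them so that $\Sigma$ meets $N_j'$.

The pencil spanned by $a_1x_1^2$ and $a_2x_2^2$ has its base points at the six nodes, with multiplicity $2$. On $Y$ it becomes a base point free pencil of class $\Psi=2F+2h-2\sum E_j$. A general member is a connected $(\ZZ/2)^2$-cover of $\PP^1$ of genus $3$, disjoint from all $N_j,N_j'$. For two general members $\Psi_1,\Psi_2$, put
$$
B=\Psi_1+\Psi_2+\textstyle\sum(N_j+N_j')=2L,\qquad L=5F+2h-3\sum E_j .
$$
Then $\chi(B)=16=\chi(Y)$. As $K_Y+L=5F+h-2\sum E_j$, the double cover $W$ has $\chi(\cO_W)=2+\frac12L\cdot(K_Y+L)=1$.

A section of $K_Y+L$ is a form $\sum f_ix_i$, with the $f_i$ binary quintics, which vanishes to second order on $V$ at the six nodes. At a node, the projection to $\PP^2$ gives local coordinates on $V$, and the parameter of $\PP^1$ vanishes to second order. So each $f_i$ vanishes at the six roots of $a_1a_2a_3$, and hence is zero. Therefore $p_g(W)=0$ and $b_1(W)=0$, and $(Y,B)$ is admissible.

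Contracting $\Sigma$ and the six unions $E_j\cup N_j$ gives a plane model with $H=\Sigma+F$. Since $B\cdot E_j=6$ and $B\cdot\Sigma=14$, and the intersections are transverse, the exceptional fibres are good of genera $2$ and $6$. Also $B\cdot H=22$. Lemma \ref{lem:system} gives a spanning system with $b=8$, whose largest genus is $10$.

We have $\Psi_1\cdot F=4$ and $B\cdot F=8$. Repeated moves along $\Psi_1$, starting at the image of $\Sigma$, give all $b\geq 8$. The genera are $3b-14$, $3b-18$, and otherwise $2$ or $3$.

For $b=7$, contract instead $\Sigma\cup N_6'$ and the unions $E_j\cup N_j$, $j\leq 5$. The result is the Hirzebruch surface $\FF_2$, with negative section $N_6$. A general section disjoint from $N_6$ has class $N_6+2(E_6+N_6'+\Sigma)$ on $Y$, and meets $B$ transversely at $34$ points. Let $S$ be obtained from $W$ by contracting the preimages of $N_1,\ldots,N_6,N_6'$, so that $b_2(S)=14-7=7$. As in Lemma \ref{lem:system}, the preimages of this section and of $\Sigma,E_1,\ldots,E_5$ form a spanning system on $S$. This proves Theorem \ref{thm:main}.

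\section{Curves of large genus and the orbifold fundamental group}\label{sec:5}

Let $D_i$ be disjoint smooth curves on a surface $S$, with multiplicities $m_i$. The orbifold fundamental group $\pi_1^{\orb}(S)$ is the quotient of $\pi_1(S-\bigcup D_i)$ by the relations $\gamma_i^{m_i}=1$, where $\gamma_i$ is a meridian of $D_i$.

\begin{proposition}\label{prop:general}
Let $(Y,B)$ be an admissible pair with $W$ rational and $b_2(Y)=n+1$. Let $\rho$ be a plane model with at least two base points, and $R$ a component of $B$ with $d=R\cdot H\geq 8$. Let $r\geq 2n$. Choose $q_1,\ldots,q_r\in R$ successively, each outside a finite set which depends on $\rho$ and on the previous choices. Let $S$ be the blow-up of $W$ at the points over $q_1,\ldots,q_r$. Then $S$ has a spanning system such that:
\begin{enumerate}
\item all genera are at least $d/4-1$, and all self-intersections are $-1$ or $\pm 2$;
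\item $\pi_1^{\orb}(S)=1$ for any odd multiplicities.
\end{enumerate}
\end{proposition}

\subsection{Construction of the curves}
Write $\rho$ as a sequence of blow-ups at points $p_1,\ldots,p_n$, possibly infinitely near, with total exceptional classes $P_i$. We have $R\cdot P_i\leq d$. By B\'ezout's theorem, the multiplicities of $\rho(R)$ at two base points add up to at most $d$. So we can choose the order so that $R\cdot P_1\leq d/2$.

We make $r$ moves along $R$, all with $s=1$, divided into $n$ \emph{blocks} of at least two moves each. The $i$-th block consists of a move at $p_i$, followed by repetitions of it. This makes sense by Proposition \ref{prop:move}(a). Indeed, after $i-1$ blocks the exceptional fibres are those of the map from $Y$ to the blow-up of the plane at $p_1,\ldots,p_{i-1}$, together with the new good fibres. In particular $p_i$ has become a base point.

In the first block $R\cdot F\geq d/2\geq 4$. By (\ref{eqn:degrees}), at the end of this block $R$ has degree at least $2d-4$. Its degree does not decrease while $R\cdot F\geq 2$, so in the later blocks $R\cdot F\geq 2d-4-d\geq d/2$. As $F$ and $H$ are nef, at every move we have $B\cdot F\geq d/2$ and $B\cdot H\geq d$. Hence Proposition \ref{prop:move} applies, and the fibres which it creates have genus at least $d/4-1$.

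After the last block all the exceptional fibres are good, and those of type (II) are the $r$ fibres created by the moves. Lemmas \ref{lem:double} and \ref{lem:system} give a spanning system on $S$ satisfying (1).

\subsection{The orbifold fundamental group}
Let $S_i$ be the blow-up of $W$ at the points used in the first $i$ blocks. Let $\Delta_i\subset S_i$ be the union of the curves of the spanning system which come from these blocks. So the $i$-th block adds one curve for each of its fibres of type (II), and one curve $\Theta$ lying over its last fibre of type (I). Let $G_i$ be the orbifold fundamental group of $(S_i,\Delta_i)$, for the given odd multiplicities. Then $G_0=\pi_1(W)=1$. We assume that $G_{i-1}=1$, and prove that $G_i=1$.

The pencil $|F|$ of the $i$-th block induces a fibration $f:S_i\to\PP^1$ with connected fibres. All the components of $\Delta_i$ lie in fibres of $f$, except for $\Theta$. Let $\tau$ be a meridian of $\Theta$.

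\begin{lemma}\label{lem:fibre}
For a general fibre $X$ of $f$, the map $\pi_1(X-\Theta)\to G_i$ is surjective.
\end{lemma}

\begin{proof}
The map $S_i-\Delta_i\to\PP^1$ is a fibre bundle over some Zariski open set $U$. So the image $K$ of $\pi_1(X-\Theta)$ is normal, and $G_i/K$ is a quotient of $\pi_1(U)$. Let $\lambda$ be a small loop around a point $t\notin U$. A meridian of a component of multiplicity $\mu$ in $f^{-1}(t)$ maps to a conjugate of $\lambda^\mu$.

In the plane model at the end of the block, $t$ corresponds to a line. Over this line there is a component of $f^{-1}(t)$ which has $\mu\leq 2$ and is not in $\Delta_i$. Hence $\lambda^2=1$ in $G_i/K$. It follows that the meridians of the vertical components of $\Delta_i$ have trivial square in $G_i/K$. They also have odd order, so they are trivial. As $\tau\in K$, the group $G_i/K$ is a quotient of $\pi_1(S_i)=1$.
\end{proof}

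\begin{lemma}\label{lem:central}
The element $\tau$ is central in $G_i$.
\end{lemma}

\begin{proof}
Let $q$ be the point used in the last move of the block. Its allowed values form a connected set, over which the pairs $(S_i,\Delta_i)$ form a smooth family. So we are free to choose $q$ conveniently.

Let $P$ be the fibre of type (I) created by the preceding move. It comes from a general tangent line to a plane curve of degree at least $8$, so it meets $R$ transversely at some point $q_0$. After discarding finitely many choices in the preceding move, we may assume that the member $F_0\in|F|$ through $q_0$ is smooth and transverse to the branch curve.

The last move uses the member $F_q\in|F|$ through $q$, and the member $T_q\in|F+P|$ tangent to $R$ at $q$. The members of $|F+P|$ through $q_0$ are the curves $P+F'$ with $F'\in|F|$, and only $P+F_0$ is tangent to $R$ there. So $T_q$ extends holomorphically to $q=q_0$, with value $P+F_0$.

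For $q$ near $q_0$, let $S_q$ be the surface $S_i$ with its last blow-up made over $q$, and let $e_q$ be the last exceptional curve. Let $\Phi_q$ and $\Theta_q$ be the pull-backs of $F_q$ and $T_q$ to $S_q$, minus $e_q$ and $2e_q$ respectively. For $q\neq q_0$ these are disjoint components of $\Delta_i$, and $\Theta_q=\Theta$. For $q=q_0$, the preimages of $P$ and $F_0$ are smooth curves which meet only at the blown-up point, with multiplicity $2$. Hence
$$
\Theta_{q_0}=P'+\Phi_{q_0},
$$
where $P'$ is smooth and meets $\Phi_{q_0}$ transversely at a single point $x'$. This is also the only point where $e_{q_0}$ meets either curve.

Near $x'$, let $v=0$ be an equation of the family $\Phi_q$. An equation of the family $\Theta_q$, restricted to $v=0$, vanishes exactly where $q=q_0$. After multiplying by a unit, it therefore has the form $uv=\delta(q)$, where $\delta$ has an isolated zero at $q_0$. For $q=q_0$ the equation $u=0$ defines $P'$, so $(u,v)$ are coordinates on each $S_q$.

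Take a tubular neighbourhood $V$ of $\Phi_q$, of small size independent of $q$, which near $x'$ is the bidisc $|u|,|v|<\varepsilon$. Let $\Phi^\circ$ be the part of $\Phi_q$ outside the bidisc. For $q\neq q_0$ close enough to $q_0$, the complement $V^*=V-(\Phi_q\cup\Theta_q)$ is the union of two pieces.
\begin{itemize}
\item Over $\Phi^\circ$, the curve $\Theta_q$ is a nowhere zero section of the disc bundle $V$. So this piece is the product of $\Phi^\circ$ with a twice punctured disc.
\item In the bidisc we have the set $\{v\neq 0,\ uv\neq\delta\}$. The map $(u,v)\mapsto(uv,v/|v|)$ is a homotopy equivalence from it to the product of a punctured disc and a circle. So its fundamental group is $\ZZ^2$, generated by the two meridians.
\end{itemize}
By the Seifert-Van Kampen theorem, $\pi_1(V^*)$ is a quotient of $\pi_1(\Phi^\circ)\times\ZZ^2$, and $\tau$ comes from the second factor. So $\tau$ is central in $\pi_1(V^*)$.

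Finally, fix a smooth fibre $X$ close to the singular fibre $\Phi_{q_0}\cup e_{q_0}$. The part of $X$ outside $V$ is a disc, close to $e_{q_0}-V$, which misses $\Theta_{q_0}$. For $q$ close to $q_0$ this disc misses $\Theta_q$ too, and $X$ misses $\Phi_q$. Thus $\pi_1(X-\Theta)$ is generated by loops in $V^*$. By Lemma \ref{lem:fibre}, $\pi_1(V^*)\to G_i$ is surjective, and the result follows.
\end{proof}

The quotient $G_i/\langle\tau\rangle$ is obtained by putting $\Theta$ back. Each exceptional curve of $S_i\to S_{i-1}$ then meets the remaining curves transversely at a single point. This point lies on the curve of type (II) created by the same move, whose meridian is therefore trivial. Hence $G_i/\langle\tau\rangle=G_{i-1}=1$, and $G_i$ is cyclic, generated by $\tau$. Since $\Theta^2=-2$ and $\Theta$ misses the other curves, $2\tau=0$ in $H_1(S_i-\Delta_i,\ZZ)$. As $\tau$ has odd order, $G_i=1$.

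It remains to remove the curve $D$ of the system with $D^2=2$. We use a theorem of Nori \cite[Proposition 3.27]{No}: if $D$ is a smooth curve of positive self-intersection on a smooth projective surface $S$, and $D$ is transverse to a curve $\Delta$, then the kernel of $\pi_1(S-D-\Delta)\to\pi_1(S-\Delta)$ is abelian. Since $G_n=1$, it follows that $\pi_1^{\orb}(S)$ is abelian and is generated by a meridian of $D$. This has odd order and is killed by $D^2=2$, so it is trivial. Proposition \ref{prop:general} is proved.

\subsection{Proof of Theorem \ref{thm:many}}\label{subsec:many}
Take nine very general points $o,z_1,\ldots,z_8\in\PP^2$, and let $X_9$ be the blow-up of the plane at them. By Nagata \cite{Na}, $X_9$ has no curves of self-intersection less than $-1$, and it has plane models with infinitely many different line classes. Each of these models has nine base points.

In Subsection \ref{subsec:lines} take $\nu=9$, let $L_j$ be the line through $o$ and $z_j$ for $j\leq 8$, and let $L_9$ and $R$ be general. Let $(Y,B)$ be obtained from $(Y_0,B_0)$ by double blow-ups at $z_1,\ldots,z_8$. Then $W$ is rational, $b_2(Y)=36$, and $Y$ dominates $X_9$. So every plane model of $X_9$ gives one of $Y$. The image of $R$ in $X_9$ has self-intersection $1$. By the Hodge index theorem, only finitely many classes $H$ on $X_9$ with $H^2=1$ have $|R\cdot H|$ below a given bound. Hence we have a sequence of plane models of $Y$ with $R\cdot H\to\infty$.

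Let $r=b-36\geq 70$. Choose $q_1,\ldots,q_r\in R$ successively, each outside the countable union of the finite sets given by Proposition \ref{prop:general} for these models. The blow-up $S$ of $W$ over these points has $b_2=b$, and it does not depend on the model. Each model with $R\cdot H\geq 8$ gives a spanning system on $S$ with all genera at least $\frac14R\cdot H-1$. \qed

\section{Sasakian $5$-manifolds}\label{sec:6}

We recall the results that we need. Let $S$ be a smooth projective surface with $H_1(S,\ZZ)=0$, let $D_i$ be disjoint smooth curves of genus $g_i$ with multiplicities $m_i>1$, and let $m$ be the least common multiple of the $m_i$. For every line bundle $L$ there is a Seifert bundle $M\to S$ with this isotropy and with Chern class
$$
c=c_1(L)+\textstyle\sum\frac{1}{m_i}[D_i]
$$
\cite[Proposition 14]{MRT}. If $c$ is ample, then $M$ has a semi-regular Sasakian structure \cite[Theorem 7.5.2]{BG}. Suppose that $H^2(S,\ZZ)\to\bigoplus H^2(D_i,\ZZ/m_i)$ is surjective and that $mc\in H^2(S,\ZZ)$ is primitive. Then by Koll\'ar \cite{K1} (see \cite[Theorem 16]{MRT}),
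$$
H_1(M,\ZZ)=0,\qquad H_2(M,\ZZ)=\ZZ^{b_2(S)-1}\oplus\textstyle\bigoplus(\ZZ/m_i)^{2g_i}.
$$
Finally, there is an exact sequence $\ZZ\to\pi_1(M)\to\pi_1^{\orb}(S)\to 1$ \cite[Theorem 4.3.18]{BG}.

\begin{proof}[Proof of Theorem \ref{thm:sasaki}]
Let $b=k+1\geq 13$. Take a rational surface $S$ with a spanning system $D_1,\ldots,D_b$ as in Section \ref{sec:3}, and put $m_i=p^i$. The curves are disjoint, and $D_i^2\in\{-1,\pm2\}$ is prime to $p$. So the surjectivity condition holds.

Put $v_0=\sum p^{b-i}[D_i]$, and choose a primitive ample class $A$ not proportional to $v_0$. For $c_1(L)=nA$ we have $mc=v_n:=v_0+np^bA$, which is ample for $n$ large. A prime which divides $v_n$ divides the non-zero element $v_0\wedge A$ of $\bigwedge^2H^2(S,\ZZ)$, so only finitely many primes can occur. The prime $p$ does not occur, because $v_n\cdot D_b\equiv D_b^2\pmod p$. Any other prime $\ell$ divides $v_n$ for at most one residue of $n$ modulo $\ell$, because $A$ is primitive. By the Chinese remainder theorem, $v_n$ is primitive for arbitrarily large $n$. This gives a semi-regular Sasakian manifold $M$ with homology (\ref{eqn:H2}).

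If $b\geq 46$, we use instead the surface given by Proposition \ref{prop:general} for the pair $(Y_2,B_2)$ and the model $\rho_2$ of Subsection \ref{subsec:second}, which have $b_2(Y_2)=16$ and $d=15$. Then $\pi_1^{\orb}(S)=1$, so $\pi_1(M)$ is cyclic. As $H_1(M,\ZZ)=0$, the manifold $M$ is simply connected. If $b\geq 106$, the same argument applies to the systems of Subsection \ref{subsec:many}, whose genera are as large as we like.
\end{proof}

\section{Bounds for K\"ahler surfaces with a spanning system}\label{sec:7}

The remaining theorem follows from the usual arguments of adjunction theory.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $D_1,\ldots,D_b$ be the system, with genera $g_i$, and let $K$ be the canonical class. As in \cite{MRT}, $H^2(S)$ is spanned by classes of type $(1,1)$. So $p_g=0$, the surface $S$ is projective, and $K^2=10-b$ by Noether's formula. By the Hodge index theorem we may assume that $D_1^2>0$ and $D_i^2<0$ for $i\geq 2$. Since $h^0(K)=h^1(K)=0$, adjunction gives $h^0(K+D_i)=g_i>0$ for all $i$.

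We claim that $K+D_1$ is nef. Suppose that $C$ is an irreducible curve with $(K+D_1)\cdot C<0$. As $K+D_1$ is effective, $C^2<0$. As $D_1$ is nef, $K\cdot C<0$. So $C$ is a rational $(-1)$-curve and $D_1\cdot C=0$. Write $C=\sum_{i\geq2}c_iD_i$ in rational homology. The curve $C$ is none of the $D_i$, so $c_iD_i^2=C\cdot D_i\geq 0$, that is, $c_i\leq 0$. Then $C$ has non-positive degree against an ample class, which is impossible. This proves the claim, and therefore
$$
0\leq(K+D_1)^2=10-b+4(g_1-1)-D_1^2 .
$$
As $D_1^2\geq 1$, we get $b\leq 4g_1+5\leq 4g+5$.

Now suppose that $S$ is rational and $b\leq 10$. Then $K^2\geq 0$, and $-K$ is effective by Riemann-Roch. Since $K\cdot D_2=2g_2-2-D_2^2>0$, the curve $D_2$ is a component of every anticanonical divisor. So $-K-D_2$ and $K+D_2$ are both effective, and $D_2$ is linearly equivalent to $-K$. This gives $D_2^2=K^2\geq 0$, a contradiction.

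The examples with $g=3b-14$ are those of Subsection \ref{subsec:duval}.
\end{proof}

\begin{remark}
For arbitrary surfaces, Theorem \ref{thm:main} settles the conjecture of \cite{MRT} for every second Betti number except $b=2$. For rational surfaces, Theorems \ref{thm:main} and \ref{thm:bound} settle it except for $b=11$ and $b=12$. We do not know whether spanning systems exist in these three cases. The constants $45$, $105$ and $106$ in Theorems \ref{thm:many} and \ref{thm:sasaki} have not been optimized.
\end{remark}

\end{document}
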